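\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Capacity Theorem for\\ Online (Causal) $q$-ary Error-Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An online adversary watches a $q$-ary word of length $n$ go by and may change $pn$ of its symbols and erase $p^\star n$ of them, but must act on each symbol before seeing the next. Chen, Jaggi and Langberg determined the capacity of this channel for all $q$, $p$ and $p^\star$.

We give a short, self-contained proof of both directions of their theorem. The converse consists of two first-moment estimates and a symmetry. The achievability proof uses their code ensemble, but replaces the analysis of decoding trajectories by the choice of a smallest integer, and obtains both properties it needs of the random code from one two-line lemma.
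\end{abstract}

\section{Introduction}

How much can be sent through a jammed channel depends on what the jammer knows. A jammer who sees nothing of the transmitted word is essentially no worse than random noise. A jammer who sees all of it in advance poses the classical rate-versus-distance problem of coding theory. Between them lies the \emph{causal}, or \emph{online}, jammer, who learns the word only as it is sent.

In the causal setting, Alice uses private randomness to encode a message as a word $x\in\{0,\dots,q-1\}^n$. The jammer, Calvin, knows the code. Having seen $x_1,\dots,x_i$, he delivers, changes or erases $x_i$, with a total allowance of $pn$ changes and $p^\star n$ erasures. Bob, who shares no randomness with Alice, must recover the message with high probability.

\subsection{Our Results}

Throughout, $H_q(z)=z\log_q(q-1)-z\log_q z-(1-z)\log_q(1-z)$, and
\[
\delta=1-\frac1q,\qquad \alpha(\bar p)=1-\frac{2(p-\bar p)+p^\star}{\delta}.
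\]
We give a new proof of the following result.

\begin{theorem}[Chen, Jaggi and Langberg \cite{CJL16}]\label{thm:main}
Let $q\ge2$ and $p,p^\star\in[0,1]$. If $2p+p^\star<\delta$, the $q$-ary causal error-erasure channel has capacity
\[
C=\min_{\bar p\in[0,p]}\ \alpha(\bar p)\left(1-H_q\left(\frac{\bar p}{\alpha(\bar p)}\right)\right).
\]
Otherwise its capacity is $0$.
\end{theorem}

The statement in the arXiv version of \cite{CJL16} has $p+p^\star\le\delta$ among its conditions for the first case. This should read $2p+p^\star\le\delta$, in line with the achievability appendix of that paper: the term $\bar p=0$ of the minimum is $\alpha(0)$, which vanishes when $2p+p^\star=\delta$ and is negative beyond.

Below capacity our codes have exponentially small maximal error probability, as in \cite{CJL16}, even when Calvin knows the message. At rate $C+\epsilon$ we show that every code has average error probability at least $\epsilon/4-o(1)$, where \cite{CJL16} gives $\epsilon^{O(1/\epsilon)}$. The proof also shows that letting Calvin look $\eta n$ symbols ahead costs at most $\eta$ in capacity (Remark~\ref{rem:lookahead}), which makes precise a remark of \cite{CJL16}. Beyond elementary probability, we use only Hoeffding's inequality.

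\subsection{Previous Work}

For binary errors, Langberg, Jaggi and Dey \cite{LJD09} bounded the capacity from above by a ``wait-and-push'' attack. Dey, Jaggi, Langberg and Sarwate \cite{DJLS13} strengthened this to the ``babble-and-push'' attack and covered stochastic encoders. Bassily and Smith \cite{BS14} treated binary erasures. Chen, Jaggi and Langberg matched the last two bounds with chunked stochastic codes and an iterative decoder \cite{CJL15}, and then proved Theorem~\ref{thm:main} in \cite{CJL16}.

Later work carries this method to other models, including quadratic constraints \cite{LDJLS18}, state-deterministic arbitrarily varying channels \cite{ZJLS22}, and channels with $O(1)$ bits of feedback \cite{RJLP23}. The monograph \cite{DJLSZ24} surveys the area. We know of no proof of Theorem~\ref{thm:main} substantially shorter than the original, so our comparisons are with the arXiv version of \cite{CJL16}.

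We keep the architecture of the earlier proofs. The two-phase attack, with a decoy drawn from the posterior distribution, is from \cite{DJLS13}. The code ensemble is from \cite{CJL15,CJL16}, as is the plan of list decoding a prefix and pruning the list with a suffix that Calvin could not predict. Our contribution is the analysis, together with the changes to the attack and the decoder that make it short.

\subsection{Proof Technique}

\subsubsection{Converse}

Calvin adds random noise to a prefix, draws a decoy codeword that explains the noisy prefix, and moves the suffix halfway to the decoy. He needs the decoy to carry a different message and to have a nearby suffix. In \cite{DJLS13,CJL16} this is shown by bounding a conditional entropy, sampling $\Theta(1/\epsilon)$ distinct messages, and applying the Plotkin bound to the sample. A concentration bound then keeps Calvin within his budget.

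We look only at Alice's word and the decoy. They are conditionally i.i.d., so they agree in each position with probability at least $1/q$, and Markov's inequality makes them close with probability $\Omega(\epsilon)$. This is the averaging step in Plotkin's own proof \cite{Plo60}. The counting argument behind the strong converse \cite{Wol57} shows that their messages coincide with exponentially small probability, and we subtract one estimate from the other. (The outline in \cite{ZJLS22} also appeals to the closeness of random pairs and to strong converses.) Our push follows a fixed schedule and cannot exceed the budget.

\subsubsection{Achievability}

Bob does not know when Calvin spent his errors. In \cite{CJL16} this is handled by comparing Calvin's error trajectory with three auxiliary curves, dividing adversaries into two types, and controlling a crossing point up to rounding to chunks.

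We index Bob's attempts by a \emph{number of errors} $j$ instead of by time. Attempt $j$ has a checkpoint $t_j$, lying essentially on the reference curve of \cite{CJL16}. Bob discards all codewords that are too far from the whole received word, and takes the smallest $j$ for which a remaining codeword has at most $j$ errors up to $t_j$. By minimality, \emph{every} remaining codeword has at least $j$ errors up to $t_j$. This observation replaces the trajectory analysis.

The second saving is in the code. In \cite{CJL16} whole suffixes are shown to be good against every possible list, which requires dealing with the dependence between suffixes that share a chunk. We need only a property of one chunk and two messages. It resembles the defining property of identification codes \cite{AD89}; a related chunkwise distance condition is enforced through feedback in \cite{RJLP23}. We prove it by the same argument as the classical bound on list sizes of random codes \cite{Eli91}: a superexponentially small probability survives an exponential union bound, as in Ahlswede's elimination technique \cite{Ahl78}.

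\subsection{Structure}

Section~\ref{sec:model} defines the channel, the code and the decoder. Section~\ref{sec:analysis} contains the one calculation shared by both directions and outlines the analysis of the code. Appendix~\ref{app:converse} proves the converse, and Appendix~\ref{app:ach} proves achievability and concludes.

\section{Model}\label{sec:model}

\paragraph{Channel model:}
Let $\mathcal X=\mathbb Z_q$ and $\mathcal Y=\mathcal X\cup\{\Lambda\}$, where $\Lambda$ marks an erasure, and write $[M]=\{1,\dots,M\}$. A code assigns to each message $m\in[M]$ a distribution on $\mathcal X^n$, and has a decoder $\psi:\mathcal Y^n\to[M]$. A causal adversary maps each $x\in\mathcal X^n$ to some $y\in\mathcal Y^n$ so that $y_i$ depends only on $x_1,\dots,x_i$. For every $x$ he makes at most $P$ errors (positions with $y_i\notin\{x_i,\Lambda\}$) and at most $P^\star$ erasures, where
\[
P=\lfloor pn\rfloor,\qquad P^\star=\lfloor p^\star n\rfloor .
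\]
The error probability of a code is the maximum of $\Pr[\psi(y)\ne m]$ over messages and adversaries. The capacity is the supremum of the rates $R$ for which there are codes with $M\ge q^{nR}$ whose error probability tends to $0$ as $n\to\infty$.

Until the final proof of Theorem~\ref{thm:main} we assume that $2p+p^\star<\delta$ and that $n$ is large. Then $0<\alpha(0)\le\alpha(\bar p)\le1$ on $[0,p]$, and $C\le\alpha(0)$. Both directions use the nondecreasing sequence
\[
a_j=\lfloor n\,\alpha(j/n)\rfloor,\qquad j=0,1,\dots,P .
\]
We write $d$ for Hamming distance, $x_{>t}$ for $(x_{t+1},\dots,x_n)$, and $V(a,j)$ for the size of a Hamming ball of radius $j$ in $\mathcal X^a$. Note that $V(a,j)$ is nondecreasing in $a$.

\paragraph{Random code distribution:}
Fix $0<\gamma<C/6$ and set
\[
M=\lceil q^{n(C-6\gamma)}\rceil,\qquad K=\lceil1/\gamma\rceil,\qquad N=\big\lfloor e^{\gamma^2\lfloor n/K\rfloor}\big\rfloor,\qquad g=\lceil4\gamma n\rceil .
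\]
Split $[n]$ into consecutive \emph{chunks} $I_1,\dots,I_K$ of length $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$. For all $k\in[K]$, $m\in[M]$ and $s\in[N]$, choose $\mathcal C_k(m,s)\in\mathcal X^{|I_k|}$ independently and uniformly. The \emph{codewords of $m$} are the concatenations
\[
\mathcal C_1(m,s_1)\circ\cdots\circ\mathcal C_K(m,s_K),\qquad s_1,\dots,s_K\in[N].
\]
Since $\gamma<\ln 2$, each message has at most $N^K\le e^{\gamma^2n}\le q^{\gamma n}$ codewords.

\paragraph{Encoder:}
To send $m$, Alice draws the \emph{secrets} $s_1,\dots,s_K$ independently and uniformly from $[N]$ and transmits the corresponding codeword.

\paragraph{Decoding process:}
Let $y\in\mathcal Y^n$ have at most $P^\star$ erasures. For $0\le j\le P$, the \emph{checkpoint} $t_j$ is the position of the $(a_j-g)$-th unerased symbol of $y$. It exists because
\[
a_j-g\ge(C-4\gamma)n-2\ge1\qquad\text{and}\qquad a_j\le n-p^\star n/\delta\le n-P^\star .
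\]
Clearly $t_0\le t_1\le\dots\le t_P$. For a word $x$, let $e_t(x)$ be the number of unerased positions $i\le t$ with $x_i\ne y_i$. Call $x$ \emph{feasible} if $e_n(x)\le P$. The decoding rule is:
\begin{quote}
Find the smallest $j$ for which some feasible codeword $\hat x$ has $e_{t_j}(\hat x)\le j$, and output the message of $\hat x$. Break ties arbitrarily.
\end{quote}
The transmitted codeword qualifies at $j=P$, so Bob always stops. If he stops at $j$, his output lies in the \emph{list}
\[
\mathcal L_j(y)=\{m:\text{some codeword $x$ of $m$ has } e_{t_j}(x)\le j\}.
\]
The list makes no reference to feasibility, so it depends only on $y_1,\dots,y_{t_j}$.

\paragraph{Adversarial behavior:}
Since the error probability is a maximum over messages and adversaries, Calvin may be assumed to know the message. He may also toss coins: a randomized strategy is a mixture of deterministic ones, and one of these does at least as well. The attack in Appendix~\ref{app:converse} uses coins but not the message.

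\section{Code Analysis}\label{sec:analysis}

The formula for $C$ enters through two properties of the numbers $a_j$. Suppose Calvin has spent $j$ errors on the first $a_j$ symbols. The first property says that what he has left just suffices to confuse two suffixes at the typical distance $\delta(n-a_j)$. The second says that, for the worst $j$, the prefix carries about $nC$ symbols of information.

\begin{claim}\label{cl:aj}
We have
\begin{gather}
2(P-j)+P^\star\ \le\ \delta(n-a_j)\ \le\ 2(P-j)+P^\star+4\qquad(0\le j\le P),\label{eq:budget}\\
\min_{0\le j\le P}\ \frac{q^{a_j}}{V(a_j,j)}=q^{nC+o(n)}.\label{eq:volume}
\end{gather}
\end{claim}

\begin{proof}
By the definition of $\alpha$, $\delta(n-n\alpha(j/n))=2(pn-j)+p^\star n$. Rounding gives \eqref{eq:budget}.

For \eqref{eq:volume} we use the standard estimate
\[
q^{aH_q(j/a)}/(a+1)\le V(a,j)\le q^{aH_q(j/a)}\qquad(a\ge1,\ 0\le j\le\delta a).
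\]
(Under i.i.d.\ symmetric noise of rate $j/a$, each word of weight $j$ has probability $q^{-aH_q(j/a)}$, lighter words are at least as likely, and $j$ is the most likely of the $a+1$ weights.) It applies because $a_j\ge n\alpha(0)+2j/\delta-1>2j/\delta$. Hence
\[
a_j-\log_qV(a_j,j)=nf(a_j/n,\,j/n)+O(\log n),\qquad f(u,z)=u\,(1-H_q(z/u)).
\]
The function $f$ is uniformly continuous on $\{\alpha(0)/2\le u\le1,\ 0\le z\le u\}$. Also $a_j/n$ is within $1/n$ of $\alpha(j/n)$, and every point of $[0,p]$ is within $1/n$ of some $j/n$. So the minimum of $f(a_j/n,j/n)$ tends to $\min_{\bar p}f(\alpha(\bar p),\bar p)=C$.
\end{proof}

\paragraph{The decoding point:}
Whatever the code, Bob's codeword $\hat x$ and Alice's codeword $x$ differ in at most $\delta(n-t-g)$ positions after the checkpoint $t$ at which Bob stops. This is Claim~\ref{cl:close}, and it follows from \eqref{eq:budget}.

\paragraph{Success of Bob's decoding:}
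By \eqref{eq:volume}, a random code has short lists (Claim~\ref{cl:list}). In each chunk, only a few of Alice's secrets bring her close to any given rival message (Claim~\ref{cl:pairs}). A list is fixed before the later secrets are used, so with high probability those secrets keep her far from every rival on it (Claim~\ref{cl:causal}). The rivals are then at distance more than $\delta(n-t-g)$ after $t$, and Bob cannot have chosen one of them (Theorem~\ref{thm:ach}).

\appendix

\section{Converse}\label{app:converse}

Fix $0<\epsilon<1$ and an arbitrary code with $M\ge q^{n(C+\epsilon)}$ messages. Let $U$ be a uniform message and $X$ its random encoding. Let $j$ attain the minimum in \eqref{eq:volume}, and put
\[
b=\min\{n,\ a_j+\lceil\epsilon n/2\rceil\},\qquad r=P-j,\qquad w=2r+P^\star+1 .
\]

\subsection*{``Babble-and-push'' attack}

\begin{enumerate}
\item \emph{Babble.} Calvin adds to the first $b$ symbols an independent, uniformly random word of weight at most $j$. Let $W\in\mathcal X^b$ be the resulting prefix. He then draws a decoy $(U',X')$ from the conditional distribution of $(U,X)$ given $W$. Thus, given $W$, the pairs $(U,X)$ and $(U',X')$ are i.i.d.

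\item \emph{Push.} Call a position $i>b$ a \emph{conflict} if $X_i\ne X'_i$. Calvin erases the first $P^\star$ conflicts, and then follows one of two schedules. In the \emph{early} push he outputs $X'_i$ at the next $r$ conflicts. In the \emph{late} push he lets those $r$ conflicts pass and outputs $X'_i$ at the $r$ conflicts after them. He leaves all other symbols after position $b$ alone.
\end{enumerate}

Calvin recognizes conflicts as they arrive, so both versions are causal. Each makes at most $j+r=P$ errors and $P^\star$ erasures. Let $\Delta$ be the total number of conflicts.

\begin{claim}\label{cl:distinct}
$\Pr[U'=U]=o(1)$.
\end{claim}

\begin{proof}
For every message $m$ and prefix $v$ we have $\Pr[U=m,\,W=v]\le1/(M\,V(b,j))$. Therefore
\[
\Pr[U'=U]=\sum_{v}\sum_m\Pr[U=m,\,W=v]\,\Pr[U'=m\mid W=v]\le\frac{q^b}{M\,V(b,j)} .
\]
Since $a_j\le b\le a_j+\lceil\epsilon n/2\rceil$, the choice of $j$ bounds the right side by $q^{-\epsilon n/2+o(n)}$.
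\end{proof}

\begin{claim}\label{cl:near}
$\Pr[\Delta<w]\ge\epsilon/2-o(1)$.
\end{claim}

\begin{proof}
If $b=n$ then $\Delta=0<w$, so assume $b<n$. Two i.i.d.\ symbols with distribution $\pi$ agree with probability $\sum_c\pi(c)^2\ge1/q$. Applying this conditionally on $W$, and then using \eqref{eq:budget}, we get
\[
\mathbb E[\Delta]\le\delta(n-b)\le w+3-\delta\epsilon n/2 .
\]
By Markov's inequality and $w\le\delta n+1$,
\[
\Pr[\Delta<w]\ge\frac{w-\mathbb E[\Delta]}{w}\ge\frac{\delta\epsilon n/2-3}{\delta n+1}=\frac\epsilon2-o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:converse}
One of the two versions of the attack causes average error probability at least $\epsilon/4-o(1)$.
\end{theorem}

\begin{proof}
Let $G$ be the event that $U\ne U'$ and $\Delta<w$. By Claims~\ref{cl:distinct} and~\ref{cl:near}, $\Pr[G]\ge\epsilon/2-o(1)$. Let $Y^{\rm early}$ and $Y^{\rm late}$ be the received words in the two versions. Both are functions of $(W,X,X')$.

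On $G$ there are at most $P^\star+2r$ conflicts. After the erased ones, $Y^{\rm early}$ follows $X'$ for up to $r$ conflicts and follows $X$ on all the rest. The word $Y^{\rm late}$ does the same with $X$ and $X'$ interchanged. So on $G$, interchanging $(U,X)$ with $(U',X')$ turns $Y^{\rm late}$ into $Y^{\rm early}$. This interchange preserves $G$ and the joint distribution of $(W,U,X,U',X')$. Hence
\[
\Pr[G,\ \psi(Y^{\rm late})\ne U]=\Pr[G,\ \psi(Y^{\rm early})\ne U'].
\]
On $G$, the message $\psi(Y^{\rm early})$ differs from at least one of $U$ and $U'$. It follows that
\[
\Pr[\psi(Y^{\rm early})\ne U]+\Pr[\psi(Y^{\rm late})\ne U]\ge\Pr[G],
\]
which proves the theorem. The last inequality holds for every $\psi$, so by averaging it covers randomized decoders as well.
\end{proof}

\section{Achievability}\label{app:ach}

We now use the code and the decoder of Section~\ref{sec:model}.

\subsection{Preliminaries}

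\begin{lemma}\label{lem:factorial}
If finitely many independent events have probabilities $\pi_i$ with $\sum_i\pi_i\le1$, then the probability that at least $n$ of them occur is at most $1/n!$.
\end{lemma}

\begin{proof}
By the union bound over sets $S$ of $n$ events, the probability is at most $\sum_{|S|=n}\prod_{i\in S}\pi_i\le(\sum_i\pi_i)^n/n!$.
\end{proof}

We use Hoeffding's inequality \cite{Hoe63} in the following form: a uniformly random word in $\mathcal X^\ell$ lies within distance $(\delta-\gamma)\ell$ of a fixed word with probability at most $e^{-2\gamma^2\ell}$.

\subsection{The decoding point}

\begin{claim}\label{cl:close}
Suppose Alice sends $x$, and Bob stops at $j$ with the codeword $\hat x$. Then, for $t=t_j$,
\[
d(x_{>t},\hat x_{>t})\le\delta(n-t-g).
\]
\end{claim}

\begin{proof}
Every feasible codeword $z$ has $e_t(z)\ge j$. This is trivial for $j=0$. For $j\ge1$, Bob did not stop at $j-1$, so $e_t(z)\ge e_{t_{j-1}}(z)>j-1$. Both $x$ and $\hat x$ are feasible, so each differs from $y$ in at most $P-j$ unerased positions after $t$.

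Let $\lambda=t-(a_j-g)\ge0$ be the number of erasures up to $t$. Wherever $x$ and $\hat x$ differ, $y$ is either erased or differs from one of them. So by \eqref{eq:budget},
\[
d(x_{>t},\hat x_{>t})\le2(P-j)+P^\star-\lambda\le\delta(n-a_j)-\delta\lambda=\delta(n-t-g).\qedhere
\]
\end{proof}

\subsection{List decoding and distance properties}

\begin{claim}\label{cl:list}
With probability $1-o(1)$ over the code, $|\mathcal L_j(y)|<n$ for every $j$ and every $y$ with at most $P^\star$ erasures.
\end{claim}

\begin{proof}
Fix $j$ and $y$. Each codeword is uniform in $\mathcal X^n$, so by \eqref{eq:volume} it satisfies $e_{t_j}\le j$ with probability
\[
\frac{V(a_j-g,j)}{q^{a_j-g}}\le q^g\,\frac{V(a_j,j)}{q^{a_j}}\le q^{4\gamma n-nC+o(n)} .
\]
The events $m\in\mathcal L_j(y)$, for $m\in[M]$, are independent. Their probabilities sum to at most
\[
M\cdot q^{\gamma n}\cdot q^{4\gamma n-nC+o(n)}=q^{-\gamma n+o(n)}\le1 .
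\]
By Lemma~\ref{lem:factorial} and a union bound over $j$ and $y$, the claim fails with probability at most $(n+1)(q+1)^n/n!=o(1)$.
\end{proof}

\begin{definition}
Let $k\in[K]$ and $m\ne m'$. A secret $s\in[N]$ is \emph{bad for $(k,m,m')$} if
\[
d\big(\mathcal C_k(m,s),\,\mathcal C_k(m',s')\big)\le(\delta-\gamma)|I_k|\qquad\text{for some }s'\in[N].
\]
\end{definition}

\begin{claim}\label{cl:pairs}
With probability $1-o(1)$ over the code, every triple $(k,m,m')$ with $m\ne m'$ has fewer than $n$ bad secrets.
\end{claim}

\begin{proof}
Fix the triple and condition on the $N$ words $\mathcal C_k(m',s')$. The $N$ events ``$s$ is bad'' are then independent. By Hoeffding's inequality each has probability at most $Ne^{-2\gamma^2|I_k|}\le1/N$. By Lemma~\ref{lem:factorial} and a union bound over triples, the claim fails with probability at most $KM^2/n!=o(1)$.
\end{proof}

From now on, fix a code with the properties in Claims~\ref{cl:list} and~\ref{cl:pairs}.

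\subsection{Using causality}

Fix a message $m$ and a deterministic causal adversary, so that only Alice's secrets are random. Let $B_{j,k}$ be the event that the chunk $I_k$ lies entirely after $t_j$ and that $s_k$ is bad for $(k,m,m')$ for some $m'\in\mathcal L_j(y)\setminus\{m\}$.

\begin{claim}\label{cl:causal}
$\Pr[B_{j,k}]\le n^2/N$ for all $0\le j\le P$ and $k\in[K]$.
\end{claim}

\begin{proof}
Condition on $s_1,\dots,s_{k-1}$. By causality, this fixes all symbols of $y$ before $I_k$. If fewer than $a_j-g$ of them are unerased, then $I_k$ does not lie entirely after $t_j$, and $B_{j,k}$ does not occur. Otherwise they determine $t_j$ and $\mathcal L_j(y)$. This list has fewer than $n$ messages, and each $m'\ne m$ on it makes fewer than $n$ values of $s_k$ bad. The secret $s_k$ is still uniform in $[N]$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:ach}
The code has rate at least $C-6\gamma$ and error probability at most $(n+1)Kn^2/N$, which is exponentially small in $n$.
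\end{theorem}

\begin{proof}
By Claim~\ref{cl:causal} and a union bound, it suffices to show that Bob is correct whenever no event $B_{j,k}$ occurs. Suppose that none occurs, and that Bob stops at $j$ with a codeword $\hat x$ of a message $m'\ne m$. Let $x$ be Alice's codeword and $t=t_j$.

Since $m'\in\mathcal L_j(y)$, the words $x$ and $\hat x$ differ in more than $(\delta-\gamma)|I_k|$ positions of every chunk $I_k$ lying entirely after $t$. Let $n'\le n$ be the total length of these chunks. The chunk containing $t$ has at most $n/K\le\gamma n$ positions after $t$, so $n'\ge n-t-\gamma n$. Using $1/2\le\delta<1$ and $g\ge4\gamma n$, we obtain
\begin{equation}\label{eq:far}
d(x_{>t},\hat x_{>t})\ \ge\ \delta n'-\gamma n\ >\ \delta(n-t)-2\gamma n\ \ge\ \delta(n-t-g).
\end{equation}
This contradicts Claim~\ref{cl:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2p+p^\star<\delta$, let $\epsilon\to0$ in Theorem~\ref{thm:converse} and $\gamma\to0$ in Theorem~\ref{thm:ach}. The capacity is then both at most and at least $C$.

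If $2p+p^\star\ge\delta$, take any $0<\beta<1$ and scale both budgets down until $2p+p^\star=(1-\beta)\delta$. This cannot decrease the capacity, and the new capacity is at most $\alpha(0)=\beta$. So the original capacity is $0$.
\end{proof}

\begin{remark}[Lookahead]\label{rem:lookahead}
Let $0<\eta<C$ and $h=\lfloor\eta n\rfloor$, and allow $y_i$ to depend on all $x_l$ with $l\le i+h$. Take $\gamma<(C-\eta)/6$, lower the rate to $C-\eta-6\gamma$, and set $g=\lceil(4\gamma+\eta)n\rceil$. The checkpoints still exist, and the two changes cancel in the proof of Claim~\ref{cl:list}. In the definition of $B_{j,k}$, require $I_k$ to lie entirely after $t_j+h$. The secrets $s_1,\dots,s_{k-1}$ fix $y_i$ whenever $i+h<\min I_k$, so they decide whether this requirement holds and, if it does, determine $\mathcal L_j(y)$. Thus Claim~\ref{cl:causal} remains true. Finally, $n'\ge n-t-(\gamma+\eta)n$, and the resulting loss of $\delta\eta n$ in \eqref{eq:far} is absorbed by the larger $g$. Hence the capacity with lookahead $\eta n$ lies between $C-\eta$ and $C$.
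\end{remark}

\section{Discussion of Special Cases}

With erasures only ($p=0$), there is a single checkpoint, and Bob's rule is to output the message of any codeword that agrees with the unerased symbols. The capacity is $1-p^\star/\delta$.

With errors only ($p^\star=0$), the checkpoints $t_j=a_j-g$ do not depend on $y$. For $q=2$ they form the arithmetic progression $t_j=\lfloor(1-4p)n\rfloor-g+4j$, so Bob tolerates one more error for every four further symbols he reads.

\end{document}
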